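# Admissible block lengths for subsampling under long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_t)$ be a stationary Gaussian process with an arbitrary spectral measure, possibly vector valued or indexed by $\mathbb Z^d$. Consider the subsampling estimator of the law of a statistic, computed from all blocks of length $b$ in a sample of length $n$. We determine the block lengths for which this estimator is consistent for every statistic. The necessary and sufficient condition is that no linear filter of length $b$ concentrates a fixed fraction of its output variance in a frequency band of width $1/n$. The same fraction governs an exponential bound on the error. As a consequence, every $b=o(n)$ tending to infinity may be used when the spectral measure is doubling. This covers rough, seasonal, multivariate and spatial long memory. In contrast, the covariance condition $\rho(k)\sim ck^{-D}$ alone does not allow $b$ to grow faster than $n^D$. We also obtain the range $b=o(n)$ for arbitrary statistics of non-Gaussian FARIMA processes whose innovations have finite variance and finite Fisher information.

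## 1. Introduction

The subsampling method of Politis and Romano (1994) estimates the law of a statistic by recomputing it on every block of $b$ consecutive observations in a sample of size $n$. For strongly mixing data it is consistent, whatever the statistic, as soon as $b\to\infty$ and $b/n\to0$; see also Politis, Romano and Wolf (1999). The method is especially useful under long-range dependence, where limit laws are often non-Gaussian and the block bootstrap can fail [Lahiri (1993)]. Long-range dependent processes are typically not strongly mixing, however, and one has to ask which block lengths may be used.

For sample means, this question was studied by Hall, Jing and Lahiri (1998), Nordman and Lahiri (2005) and Zhang, Ho, Wendler and Wu (2013). For general statistics, the known results concern functions of a Gaussian sequence with covariance
$$
\rho(k)=k^{-D}L(k),\qquad 0<D<1,\quad L\text{ slowly varying}.\tag{1}
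$$
They bound the maximal correlation of two blocks by the theorem of Kolmogorov and Rozanov (1960), and then sum over pairs of blocks. For a spectral density bounded below, the argument of Bai, Taqqu and Zhang (2016) gives the range $b=o(n^D)$, up to a slowly varying factor. Under further regularity, Betken and Wendler (2018) reached $b=O(n^{(1+D)/2-\epsilon})$. The strongest result known to us is that of Bai and Taqqu (2017). It allows every $b=o(n)$ when the spectral density is that of a fractionally integrated noise, multiplied by a positive factor whose Fourier coefficients decay fast enough.

All these conditions are only sufficient. To our knowledge, the admissible block lengths have not been characterized, and it has not been known whether (1) alone permits $b=o(n)$. We first give a necessary and sufficient condition, valid for every stationary Gaussian process. We then show that the range $b=o(n)$ requires no smoothness of the spectrum, but does require more than (1). Finally, we establish this range for a class of non-Gaussian linear processes.

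Our starting point is the method used by Lévy-Leduc, Boistard, Moulines, Taqqu and Reisen (2011) for $U$-processes. Extending a bound of Soulier (2001), they handle discontinuous functions of two Gaussian blocks by comparing the joint covariance matrix with its block diagonal part in spectral norm. They combine this with Hermite expansions, and obtain uniformity in the threshold by monotonicity and chaining. We make the same comparison for all the blocks of the sample at once. The resulting norm is large, so their series expansion is replaced by the Gaussian Hölder inequality of Chen, Dafnis and Paouris (2015). The main new step is to express this norm, and then the necessity of its being $o(n^d)$, through one spectral quantity.

Write $\Lambda_k=\{1,\dots,k\}^d$. We observe a stationary process on $\Lambda_n$. For $1\le b\le n/2$, put $N=n-b+1$ and $S=\{0,\dots,N-1\}^d$. A *statistic* $T_b$ is a real Borel function of the data on $\Lambda_b$. Its distribution function is denoted by $F_b$, and its value on the block $t+\Lambda_b$ by $T_{b,t}$. The subsampling estimator is
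$$
\widehat F_{n,b}(y)=\frac1{N^d}\sum_{t\in S}\mathbf 1\{T_{b,t}\le y\}.\tag{2}
$$
Let $b_n\to\infty$ with $b_n\le n/2$. We call $(b_n)$ *admissible* if
$$
\|\widehat F_{n,b_n}-F_n\|_\infty\to0\quad\text{in probability}
$$
for every sequence of statistics $(T_k)$ that converges in law to a continuous distribution. Except in Theorem 3, we work under the following assumption.

**(A1)** $(X_t)_{t\in\mathbb Z^d}$ is a stationary mean-zero Gaussian process with values in $\mathbb R^m$, not identically zero. Its matrix spectral measure $\Sigma$ on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ is defined by
$$
\mathbb E[X_tX_s^{\mathsf T}]=\int e^{i\langle t-s,\lambda\rangle}\,\Sigma(d\lambda).
$$

Section 2 states the three theorems. Section 3 deduces the validity of confidence intervals built from subsampling quantiles. Section 4 treats several long-memory models and the Hodges–Lehmann estimator. The remaining proofs are in Section 5.

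## 2. Main results

We first define the quantity that governs the problem. Let $|\lambda|$ be the sup-norm distance from $\lambda$ to $0$ in $\mathbb T^d$, and let $B(\theta,r)$ be the corresponding closed ball. Let $\mathcal P_b$ be the space of trigonometric polynomials
$$
p(\lambda)=\sum_{s\in\Lambda_b}c_se^{i\langle s,\lambda\rangle},\qquad c_s\in\mathbb C^m .
$$
The filtered process $t\mapsto\sum_sc_s^{\mathsf T}X_{s+t}$ has spectral measure $\nu_p=p^{\mathsf T}\Sigma\,\bar p$ and variance $\|p\|^2=\nu_p(\mathbb T^d)$. Set
$$
\kappa(b,n)=\sup_{\theta\in\mathbb T^d}\ \sup_{p\in\mathcal P_b,\ \|p\|>0}\frac{\nu_p(B(\theta,1/n))}{\|p\|^2}.\tag{3}
$$
When $m=1$ we write $\sigma$ for $\Sigma$, so that $\nu_p=|p|^2\sigma$.

**Theorem 1.** *Assume (A1). There are constants $c,C>0$, depending only on $d$, such that the following holds for $1\le b\le n/2$.*

*(i) For every statistic $T_b$ and every $x\ge0$,*
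$$
\mathbb P\Big(\|\widehat F_{n,b}-F_b\|_\infty>C\sqrt{(1+x)\,\kappa(b,n)}\Big)\le e^{-x}.\tag{4}
$$

*(ii) There is a real linear form $\xi$ in $(X_s)_{s\in\Lambda_b}$, of variance one, such that for $T_b=|\xi|$,*
$$
\mathbb E\big[(\widehat F_{n,b}(1)-F_b(1))^2\big]\ge c\,\kappa(b,n)^2.\tag{5}
$$

*Consequently, $(b_n)$ is admissible if and only if $\kappa(b_n,n)\to0$.*

*Proof of Theorem 1.* We use Lemmas 9, 10 and 11 of Section 5.1. Choose an orthonormal basis of the real linear span of the block $\Lambda_b$, and let $\xi_t$ be its translate by $t$. Each $\xi_t$ is a standard Gaussian vector, and $T_{b,t}$ is almost surely a fixed Borel function of $\xi_t$. By Lemma 9, the covariance matrix of $(\xi_t)_{t\in S}$ is at most $C_0n^d\kappa(b,n)$ times the identity. Since $N\ge n/2$, Lemma 10 gives (i). Part (ii) is Lemma 11.

Suppose that $\kappa(b_n,n)\to0$. If $F_k$ converges weakly to a continuous distribution function, then $\|F_{b_n}-F_n\|_\infty\to0$ by Pólya's theorem. Hence (i) gives admissibility.

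Conversely, suppose that $\kappa(b_{n_j},n_j)\ge\epsilon>0$ along a subsequence. We may assume that $b_{n_j}$ is strictly increasing. For $k=b_{n_j}$, let $T_k$ be the statistic of (ii) for the pair $(b_{n_j},n_j)$. For other $k$, let $T_k$ be the absolute value of any linear form of variance one. All the $T_k$ have the same half-normal law. The error in (5) is bounded by one, so it does not tend to zero in probability. ∎

**Remark 1.** Let $d=m=1$, and let $\sigma$ have infinite support. Write $\Gamma_b$ for the covariance matrix of $(X_1,\dots,X_b)$ and $e_b(\lambda)=(e^{is\lambda})_{s\le b}$. By Lemma 12, the criterion takes the explicit form
$$
\bar\kappa(b_n,n)\to0,\qquad\text{where}\quad\bar\kappa(b,n)=\sup_\theta\int_{B(\theta,1/n)}e_b(\lambda)^*\Gamma_b^{-1}e_b(\lambda)\,\sigma(d\lambda).\tag{6}
$$
The integrand is the reciprocal of the Christoffel function of $\sigma$. The same lemma shows that $b_n=o(n)$ is necessary for all $d$ and $m$.

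**Remark 2.** Part (i) applies to observations $Y_t=G(X_t)$ for any Borel map $G$, with no condition on moments or Hermite rank. Since one coordinate of $X$ may be an independent white noise, this includes long-memory stochastic volatility models with heavy-tailed noise. If $\kappa(b_n,n)\log n\to0$, then (4) and the Borel–Cantelli lemma give almost sure consistency.

We now give a condition under which the necessary restriction $b_n=o(n)$ is also sufficient. A nonzero finite measure $\sigma$ on $\mathbb T^d$ is *doubling with constant $A$* if
$$
\sigma(B(\theta,2r))\le A\,\sigma(B(\theta,r))\qquad\text{for all }\theta\text{ and all }r>0.
$$

**Theorem 2.** *Assume (A1), and suppose that*
$$
A^{-1}\operatorname{diag}(\sigma_1,\dots,\sigma_m)\le\Sigma\le A\operatorname{diag}(\sigma_1,\dots,\sigma_m),
$$
*where each $\sigma_j$ is doubling with constant $A$. There are $C,C',\gamma>0$, depending only on $A$ and $d$, such that for $1\le b\le n/2$,*
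$$
\kappa(b,n)\le C\max_j\sup_\theta\frac{\sigma_j(B(\theta,1/n))}{\sigma_j(B(\theta,1/b))}\le C'\Big(\frac bn\Big)^\gamma.\tag{7}
$$
*In particular, $(b_n)$ is admissible if and only if $b_n=o(n)$.*

The proof is in Section 5.2.

The last theorem concerns the other standard model of long memory. Here $d=1$.

**(A2)** $X_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$ with $a_0=1$. The $\varepsilon_t$ are i.i.d., centered and of finite variance. They have a density $g$ such that $\sqrt g$ is absolutely continuous and $J=4\int((\sqrt g)')^2<\infty$. Define $\Pi_j$ by the identity of formal power series
$$
\sum_{j\ge0}\Pi_jz^j=\frac1{(1-z)a(z)},\qquad a(z)=\sum_{j\ge0}a_jz^j .
$$
For some $\delta\in(0,1/2)$,
$$
a_j=O(j^{\delta-1}),\qquad a_{j+1}-a_j=O(j^{\delta-2}),\qquad\Pi_j=O(j^{-\delta}).\tag{8}
$$

Every causal invertible FARIMA$(p,\delta,q)$ filter satisfies (8). Indeed, in that case $a(z)=(1-z)^{-\delta}c(z)$, where $c$ and $1/c$ have geometrically decaying coefficients.

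**Theorem 3.** *Assume (A2) and put $D=1-2\delta$. There is a constant $C$, depending only on the process, such that for every statistic and all $1\le b\le n/2$,*
$$
\sup_y\mathbb E\big[(\widehat F_{n,b}(y)-F_b(y))^2\big]\le C(b/n)^D.\tag{9}
$$
*In particular, every $b_n\to\infty$ with $b_n=o(n)$ is admissible.*

The proof is in Section 5.3. For non-Gaussian linear processes we obtain only this sufficient condition, and no characterization.

## 3. Asymptotic behavior of subsampling quantiles

In practice a statistic is centered at an unknown parameter, which must be estimated from the full sample. The passage from admissibility to confidence intervals follows the argument of Politis, Romano and Wolf (1999).

Let $\hat\theta_k$ and $V_k$ be statistics, with $V_k>0$ almost surely. Suppose that, for some positive numbers $\tau_k$,
$$
\tau_k(\hat\theta_k-\theta,\ V_k)\xrightarrow{d}(Z,W),\tag{10}
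$$
where $W>0$ almost surely and $Z/W$ has a continuous distribution function $F$. Define
$$
\widetilde F_n(y)=\frac1{N^d}\sum_{t\in S}\mathbf 1\Big\{\frac{\hat\theta_{b_n,t}-\hat\theta_n}{V_{b_n,t}}\le y\Big\},\qquad q_n(\alpha)=\inf\{y:\widetilde F_n(y)\ge\alpha\}.
$$

**Corollary 4.** *If $(b_n)$ is admissible and $\tau_{b_n}/\tau_n\to0$, then $\|\widetilde F_n-F\|_\infty\to0$ in probability. Moreover, for $0<\alpha<1$,*
$$
\mathbb P\big(\hat\theta_n-\theta\le V_n\,q_n(\alpha)\big)\to\alpha .
$$

*Proof of Corollary 4.* Write $b=b_n$, and apply admissibility to $T_k=(\hat\theta_k-\theta)/V_k$. Fix $\epsilon,\eta>0$. With probability tending to one, $\tau_b|\hat\theta_n-\theta|\le\epsilon\eta$. On this event,
$$
\widehat F_{n,b}(y-\epsilon)-R_n\le\widetilde F_n(y)\le\widehat F_{n,b}(y+\epsilon)+R_n\qquad\text{for all }y,
$$
where $R_n$ is the fraction of blocks with $\tau_bV_{b,t}<\eta$. By (10), $\limsup\mathbb ER_n\le\mathbb P(W\le\eta)$. Letting $\epsilon,\eta\to0$ proves the first assertion.

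Since $F$ is continuous, $|F(q_n(\alpha))-\alpha|\le\|\widetilde F_n-F\|_\infty$. Also $F(T_n)$ converges in law to a uniform variable. The second assertion follows from
$$
\{F(T_n)<F(q_n(\alpha))\}\subset\{T_n\le q_n(\alpha)\}\subset\{F(T_n)\le F(q_n(\alpha))\}.\qquad∎
$$

## 4. Applications

From now on $c$ and $C$ may change from line to line, and $\asymp$ denotes a two-sided bound with positive constants. We use the kernel
$$
\chi_k(u)=k^{-d}\sum_{s\in\Lambda_k}e^{i\langle s,u\rangle},
$$
which satisfies
$$
|\chi_k(u)|\ge(\cos1)^d\ \text{ if }k|u|\le2,\qquad|\chi_k(u)|\le\prod_{i=1}^d\min\Big(1,\frac\pi{k|u_i|}\Big).\tag{11}
$$
In dimension one, $\Phi_k=k|\chi_k|^2$ is the Fejér kernel. We write $\varphi$ for the standard Gaussian density and $H_q$ for the monic Hermite polynomials.

### 4.1. Rough and seasonal spectral densities

Let $d=m=1$, and suppose that $\sigma$ has a density
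$$
f(\lambda)\asymp\prod_{j=1}^\ell w_j(|\lambda-\lambda_j|),\qquad w_j(u)=u^{D_j-1}L_j(1/u).\tag{12}
$$
Here the $\lambda_j$ are distinct and $D_j>0$. Each $L_j$ is slowly varying at infinity, and is bounded away from $0$ and $\infty$ on compact subsets of $(0,\infty)$. Poles and zeros are both allowed, and $f$ need not be continuous anywhere.

Let $\lambda_j$ be the point nearest to $\theta$. For small $r$,
$$
\sigma(B(\theta,r))\asymp r\,w_j(r\vee|\theta-\lambda_j|).
$$
When $|\theta-\lambda_j|\ge2r$, this follows from the uniform convergence theorem for slowly varying functions. Otherwise, the upper bound follows from Karamata's theorem on $B(\lambda_j,3r)$. The lower bound holds because the ball contains an interval of length $r/2$ at distance between $r/2$ and $3r$ from $\lambda_j$. Thus $\sigma$ is doubling, and Theorem 2 gives the following.

**Proposition 5.** *Under (12), $(b_n)$ is admissible if and only if $b_n=o(n)$.*

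### 4.2. Long-range dependent random fields

Let $m=1$ and $d\ge1$, and suppose that $f(\lambda)\asymp|\lambda|^{D-d}$ with $0<D\le d$. The lattice Gaussian free field in dimension $d\ge3$ is the case $D=d-2$. For $r\le\pi$,
$$
\sigma(B(\theta,r))\asymp r^d(r\vee|\theta|)^{D-d}.
$$
Hence $\sigma$ is doubling, and (7) gives $\kappa(b,n)\le C(b/n)^D$.

This rate is attained. Let $T_b=\xi$ be the block sum, normalized to variance one. Its spectral measure is $\nu=|\chi_b|^2\sigma/\int|\chi_b|^2d\sigma$. From (11) and $|\lambda|^{D-d}\le\prod_i|\lambda_i|^{D/d-1}$ we get $\int|\chi_b|^2d\sigma\le Cb^{-D}$. Therefore $\nu(B(0,1/n))\ge c(b/n)^D$.

The first Hermite coefficient of $\mathbf 1\{\xi\le0\}$ is $-\varphi(0)$. By orthogonality of Hermite polynomials of different degrees,
$$
\operatorname{Var}\widehat F_{n,b}(0)\ge\varphi(0)^2\int|\chi_N|^2d\nu\ge c(b/n)^D.
$$
Combining this with (4), integrated in $x$, gives the exact worst-case rate.

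**Proposition 6.** *If $f(\lambda)\asymp|\lambda|^{D-d}$ with $0<D\le d$, then, uniformly in $1\le b\le n/2$,*
$$
\sup_{T_b}\ \mathbb E\|\widehat F_{n,b}-F_b\|_\infty^2\asymp(b/n)^D .
$$

### 4.3. The covariance condition alone

Let $d=m=1$. If the spectral density is bounded below, then $\sup|p|^2\le Cb\|p\|^2$ for $p\in\mathcal P_b$. Moreover,
$$
\sigma(B(\theta,1/n))\le\frac Cn\int\Phi_n(\lambda-\theta)\,\sigma(d\lambda)\le\frac Cn\sum_{|k|<n}|\rho(k)|.
$$
Under (1), this gives $\kappa(b,n)\le Cbn^{-D}L(n)$, which is the range of Bai, Taqqu and Zhang (2016). We show that their exponent cannot be improved.

Suppose that $\limsup b_n/n^D=\infty$. Choose an increasing sequence $(n_j)$ such that the numbers $\alpha_j=(n_j^Db_{n_j})^{-1/2}$ satisfy
$$
\alpha_jn_j^D\le2^{-j},\qquad\alpha_{j+1}\le\alpha_j/2,\qquad\alpha_jb_{n_j}\ge1+\sum_{i<j}\alpha_in_i.\tag{13}
$$
Let $\sigma_0$ have density $|1-e^{i\lambda}|^{D-1}$. Its Fourier coefficients are asymptotic to $c_Dk^{-D}$ with $c_D>0$. Let $\mu_j$ have density $\Phi_{n_j}(\lambda-\pi)/2\pi$, and put
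$$
\sigma=\sigma_0+\sum_j\alpha_j\mu_j .
$$
The $k$th Fourier coefficient of the sum is bounded in absolute value by
$$
\sum_{j:\,n_j>k}\alpha_j\le k^{-D}\sum_{j:\,n_j>k}2^{-j}=o(k^{-D}).
$$
So the covariance is still asymptotic to $c_Dk^{-D}$.

Now take $n=n_j$, $b=b_{n_j}$ and $p(\lambda)=\chi_b(\lambda-\pi)$. By (11), $\nu_p(B(\pi,1/n))\ge c\alpha_j$. Also $\int|p|^2d\sigma_0\le C/b$ and $\int|p|^2d\mu_i\le\min(1,n_i/b)$. By (13),
$$
\|p\|^2\le\frac Cb+\frac1b\sum_{i<j}\alpha_in_i+\sum_{i\ge j}\alpha_i\le C\alpha_j .
$$
Thus $\kappa(b_{n_j},n_j)\ge c$. Rescaling to unit variance does not change $\kappa$, so Theorem 1 gives the following.

**Proposition 7.** *Let $0<D<1$, and let $b_n\to\infty$ satisfy $b_n\le n/2$ and $\limsup b_n/n^D=\infty$. There is a stationary Gaussian sequence for which $(b_n)$ is not admissible, although it satisfies (1) with $L(k)\to c>0$ and its spectral density is bounded below.*

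### 4.4. Hodges–Lehmann estimator

Let $Y_t=\theta+X_t$, where $X$ is a unit-variance Gaussian sequence satisfying (1) whose spectral measure is doubling. Let $\hat\theta_k$ be the median of the averages $(Y_i+Y_j)/2$, $i<j\le k$. Put $\tau_k=k^{D/2}L(k)^{-1/2}$. The linearization in Lévy-Leduc et al. (2011, Sections 3, 4.1 and 5.3) gives
$$
\hat\theta_k-\theta=\bar X_k+o_P(1/\tau_k).
$$

Let $V_k$ be the absolute difference of the estimators computed from the first and the last $\lfloor k/2\rfloor$ observations. Since $\sigma$ has full support, the covariance matrices are nonsingular, and $V_k>0$ almost surely for $k\ge4$. Condition (10) holds with $(Z,W)$ proportional to
$$
\big(\mathsf B(1),\ 2|2\mathsf B(1/2)-\mathsf B(1)|\big),
$$
where $\mathsf B$ is a fractional Brownian motion of index $1-D/2$. The ratio $Z/W$ has a Cauchy law whose scale depends on $D$. If $b_n\to\infty$ and $b_n=o(n)$, regular variation gives $\tau_{b_n}/\tau_n\to0$. Theorem 2 and Corollary 4 now yield an interval that requires no knowledge of $D$ or $L$.

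**Proposition 8.** *For every $b_n\to\infty$ with $b_n=o(n)$, the interval*
$$
\big[\hat\theta_n-V_nq_n(1-\alpha/2),\ \hat\theta_n-V_nq_n(\alpha/2)\big)
$$
*has asymptotic coverage $1-\alpha$.*

## 5. Proofs of Theorems 1, 2 and 3

### 5.1. Lemmas used in the proof of Theorem 1

Throughout, $1\le b\le n/2$ and $\kappa=\kappa(b,n)$. Integrals in $d\theta$ are taken with respect to normalized Haar measure on $\mathbb T^d$.

The first lemma compares the covariance of all the blocks with its block diagonal part.

**Lemma 9.** *For each $t\in S$, let $Z_t$ be a real linear form in $(X_{t+s})_{s\in\Lambda_b}$. Then*
$$
\mathbb E\Big(\sum_{t\in S}Z_t\Big)^2\le C_0\,n^d\kappa\sum_{t\in S}\mathbb EZ_t^2,
$$
*where $C_0$ depends only on $d$.*

*Proof.* Write $\Sigma=f\mu$, where $\mu=\operatorname{tr}\Sigma$ and $f(\lambda)$ is a nonnegative Hermitian matrix. Let $|v|_\lambda=(v^{\mathsf T}f(\lambda)\bar v)^{1/2}$, which is a seminorm on $\mathbb C^m$. Let $p_t\in\mathcal P_b$ have the coefficients of $Z_t$, and set
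$$
Q(\theta,\lambda)=\sum_{t\in S}e^{i\langle t,\theta\rangle}p_t(\lambda).
$$
The spectral representation and Parseval's identity give
$$
\mathbb E\Big(\sum_tZ_t\Big)^2=\int|Q(\lambda,\lambda)|_\lambda^2\,\mu(d\lambda),\qquad\sum_t\mathbb EZ_t^2=\int\|Q(\theta,\cdot)\|^2\,d\theta.\tag{14}
$$

The de la Vallée Poussin kernel $\prod_i(2\Phi_{2n}-\Phi_n)(u_i)$ has Fourier coefficients equal to one on $\{-n,\dots,n\}^d$. It therefore reproduces $\theta\mapsto Q(\theta,\lambda)$. Its absolute value is at most $\Psi(u)=\prod_i(2\Phi_{2n}+\Phi_n)(u_i)$, and $\Psi$ has mean $3^d$. By the triangle and Cauchy–Schwarz inequalities,
$$
|Q(\lambda,\lambda)|_\lambda^2\le3^d\int\Psi(\lambda-\theta)\,|Q(\theta,\lambda)|_\lambda^2\,d\theta.\tag{15}
$$

For fixed $\theta$, the function $Q(\theta,\cdot)$ belongs to $\mathcal P_b$. By (3), the measure $|Q(\theta,\lambda)|_\lambda^2\mu(d\lambda)$ gives mass at most $\kappa\|Q(\theta,\cdot)\|^2$ to each ball of radius $1/n$. By (11),
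$$
\Psi(u)\le Cn^d\prod_i(1+n|u_i|)^{-2}\qquad\text{on }[-\pi,\pi]^d.
$$
Cover this cube by the cubes $2j/n+[-1/n,1/n]^d$, $j\in\mathbb Z^d$. We obtain
$$
\int\Psi(\lambda-\theta)|Q(\theta,\lambda)|_\lambda^2\,\mu(d\lambda)\le Cn^d\kappa\,\|Q(\theta,\cdot)\|^2\sum_{j\in\mathbb Z^d}\prod_i(1+|j_i|)^{-2}.
$$
The series converges. Integrating (15) against $\mu$ and using (14) completes the proof. ∎

We need the following case of Theorem 1(i) of Chen, Dafnis and Paouris (2015). Let $(\xi_t)_{t\in S}$ be a finite, centered, jointly Gaussian family of standard Gaussian vectors in $\mathbb R^r$. Suppose that its joint covariance matrix is at most $\beta I$. Then, for all nonnegative Borel functions $g_t$,
$$
\mathbb E\prod_{t\in S}g_t(\xi_t)\le\prod_{t\in S}\big(\mathbb E\,g_t(\xi_t)^\beta\big)^{1/\beta}.\tag{16}
$$

**Lemma 10.** *In this setting, let $T:\mathbb R^r\to\mathbb R$ be Borel, and put $M=|S|/\beta$. Let $F$ be the distribution function of $T(\xi_t)$, and $\widehat F$ the empirical distribution function of $(T(\xi_t))_{t\in S}$. For an absolute constant $C$ and all $x\ge0$,*
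$$
\mathbb P\Big(\|\widehat F-F\|_\infty>C\sqrt{(1+x)/M}\Big)\le e^{-x}.
$$

*Proof.* Necessarily $\beta\ge1$. We may therefore append to each $\xi_t$ a new independent standard Gaussian coordinate without changing the hypothesis. Let $\zeta_t$ be the uniform variable obtained from this coordinate by the probability integral transform. With $T_t=T(\xi_t)$, put
$$
U_t=F(T_t-)+\zeta_t\big(F(T_t)-F(T_t-)\big).
$$
Then $U_t$ is uniform on $(0,1)$ and $T_t=F^{-1}(U_t)$ almost surely [Rüschendorf (2009)]. Hence $\|\widehat F-F\|_\infty\le\sup_u|\Delta((0,u])|$, where
$$
\Delta(I)=\frac1{|S|}\sum_{t\in S}\mathbf 1\{U_t\in I\}-|I|
$$
for an interval $I\subset(0,1]$.

Apply (16) with $g_t=\exp\{s(\mathbf 1\{U_t\in I\}-|I|)/\beta\}$. For $|s|<3$, this gives
$$
\log\mathbb Ee^{sM\Delta(I)}\le M|I|(e^s-1-s)\le\frac{M|I|s^2}{2(1-|s|/3)}.
$$
This is the bound satisfied by $M$ independent observations. Chernoff's method gives Bernstein's inequality
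$$
\mathbb P\Big(|\Delta(I)|>\sqrt{2|I|z/M}+\frac z{3M}\Big)\le2e^{-z},\qquad z>0.\tag{17}
$$

Put $\epsilon=\sqrt{(1+x)/M}$. If $\epsilon>1/2$, the lemma holds trivially for any $C\ge2$. Otherwise let $K=\lceil\log_2(1/\epsilon)\rceil$. For $1\le l\le K$, apply (17) with $z=x+2l$ to the $2^l$ dyadic intervals of length $2^{-l}$. The total exceptional probability is at most
$$
2e^{-x}\sum_{l\ge1}(2/e^2)^l\le e^{-x}.
$$

Each interval $(0,j2^{-K}]$ with $j<2^K$ is a disjoint union of dyadic intervals, at most one of each length. Between these grid points we use monotonicity. Since $x+2l\le2l(1+x)$, outside the exceptional event we have
$$
\sup_u|\Delta((0,u])|\le2^{-K}+\epsilon\sum_{l\ge1}\sqrt{l\,2^{2-l}}+K^2\epsilon^2\le C\epsilon.\qquad∎
$$

The next lemma shows that concentration at any frequency is detected by an even statistic, through its second Hermite coefficient.

**Lemma 11.** *Part (ii) of Theorem 1 holds.*

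*Proof.* Choose $p\in\mathcal P_b$ with $\|p\|=1$ and a ball $B$ of radius $1/n$ such that $\nu_p(B)>\kappa/2$. Write $p=p'+ip''$, where $p'$ and $p''$ have real coefficient vectors. Since $X$ is real,
$$
\|p'\|^2+\|p''\|^2=1,\qquad\nu_p(B)\le2\nu_{p'}(B)+2\nu_{p''}(B).
$$
After normalization, one of $p',p''$ therefore defines a real linear form $\xi$ of variance one whose spectral measure $\nu$ satisfies $\nu(B)\ge\kappa/4$. Let $\xi_t$ be its translates, and put $r(t)=\mathbb E[\xi_0\xi_t]$.

Expand $\mathbf 1\{|y|\le1\}=\sum_qc_qH_q(y)/q!$. The odd coefficients vanish, and $c_2=-2\varphi(1)$. Hence
$$
\operatorname{Cov}\big(\mathbf 1\{|\xi_s|\le1\},\mathbf 1\{|\xi_t|\le1\}\big)=\sum_{q\ge1}\frac{c_{2q}^2}{(2q)!}r(s-t)^{2q}\ge2\varphi(1)^2r(s-t)^2 .
$$
Summing over $s,t\in S$ and using (11), we get
$$
\operatorname{Var}\widehat F_{n,b}(1)\ge2\varphi(1)^2\iint|\chi_N(\lambda-\lambda')|^2\,\nu(d\lambda)\,\nu(d\lambda')\ge2\varphi(1)^2(\cos1)^{2d}\,\nu(B)^2.\qquad∎
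$$

**Lemma 12.** *(a) Under (A1), $\kappa\ge c(b/n)^d$, where $c>0$ depends only on $d$.*

*(b) In the setting of Remark 1, $\kappa\le\bar\kappa(b,n)$. If $\kappa\le1/8$, then also $\bar\kappa(b,n)\le2\kappa$.*

*Proof.* (a) Choose a coordinate whose spectral measure $\sigma$ is nonzero, and apply the filter $p_\theta=\chi_b(\cdot-\theta)$ to that coordinate. By (11) and Fubini's theorem,
$$
\int\nu_{p_\theta}(B(\theta,1/n))\,d\theta\ge cn^{-d}\sigma(\mathbb T^d),\qquad\int\|p_\theta\|^2\,d\theta=b^{-d}\sigma(\mathbb T^d).
$$
The first integral is at most $\kappa$ times the second.

(b) Fix $B=B(\theta,1/n)$. Let $\mu_1\ge\dots\ge\mu_b\ge0$ be the eigenvalues of the form $p\mapsto\nu_p(B)$ on the Hilbert space $(\mathcal P_b,\|\cdot\|)$. Any orthonormal basis $(p_i)$ satisfies $\sum_i|p_i(\lambda)|^2=e_b(\lambda)^*\Gamma_b^{-1}e_b(\lambda)$. So the integral in (6) equals $\sum_i\mu_i$. Since $\kappa$ is the supremum of $\mu_1$ over $\theta$, we have $\kappa\le\bar\kappa(b,n)$.

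Suppose that $\kappa\le1/8$, and let $R=\lfloor1/(2\kappa)\rfloor\ge4$. The arc $B(\theta,R/n)$ is covered by $R$ arcs of radius $1/n$. It therefore carries at most half of the mass of $\nu_q$, for every $q\in\mathcal P_b$. Put $z(\lambda)=e^{i\lambda}-e^{i\theta}$. Outside this arc $|z|\ge2R/(\pi n)$, and so
$$
\|zq\|^2\ge\frac{2R^2}{\pi^2n^2}\|q\|^2,\qquad q\in\mathcal P_b.
$$

For $0\le j<b$, the polynomials $p=z^jq$ with $q\in\mathcal P_{b-j}$ form a subspace of codimension $j$ in $\mathcal P_b$. On $B$ we have $|z|\le1/n$. Applying the last inequality $j$ times gives
$$
\nu_p(B)\le n^{-2j}\kappa\|q\|^2\le\kappa\Big(\frac{\pi^2}{2R^2}\Big)^j\|p\|^2\le2^{-j}\kappa\|p\|^2 .
$$
By the min-max principle, $\mu_{j+1}\le2^{-j}\kappa$. Summing over $j$ proves (b). ∎

### 5.2. Proof of Theorem 2

In dimension one, the next lemma is a known estimate of Christoffel functions for doubling weights; see Mastroianni and Totik (2000). We include a proof valid in every dimension.

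**Lemma 13.** *Let $\sigma$ be doubling with constant $A$. For every scalar $p\in\mathcal P_b$ and every $\lambda_0\in\mathbb T^d$,*
$$
|p(\lambda_0)|^2\,\sigma(B(\lambda_0,1/b))\le C\int|p|^2d\sigma,
$$
*where $C$ depends only on $A$ and $d$.*

*Proof.* Fix an integer $s\ge\max(1,\log_2A)$. Then
$$
\sigma(B(\lambda,R))\le A(R/r)^s\sigma(B(\lambda,r)),\qquad R\ge r.\tag{18}
$$
Let $P(\lambda)=p(\lambda)\chi_b(\lambda-\lambda_0)^s$. This trigonometric polynomial has degree at most $(s+1)b$ in each variable, and $P(\lambda_0)=p(\lambda_0)$. By Bernstein's inequality, each of its partial derivatives is bounded by $(s+1)b\sup|P|$.

Let $\lambda_1$ maximize $|P|$, and put
$$
B'=B\Big(\lambda_1,\frac1{2d(s+1)b}\Big),\qquad h=1+b|\lambda_1-\lambda_0|.
$$
On $B'$ we have $|P|\ge\frac12\sup|P|\ge\frac12|p(\lambda_0)|$. By (11), we also have $|\chi_b(\lambda-\lambda_0)|\le C/h$ on $B'$. Hence $|p|\ge ch^s|p(\lambda_0)|$ on $B'$.

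On the other hand, $B(\lambda_0,1/b)\subset B(\lambda_1,h/b)$. By (18), $\sigma(B(\lambda_0,1/b))\le Ch^s\sigma(B')$. Integrating $|p|^2$ over $B'$ proves the lemma. ∎

We now prove Theorem 2. If $\lambda_0\in B(\theta,1/n)$, then $B(\theta,1/b)\subset B(\lambda_0,2/b)$. Lemma 13 and doubling therefore give, for each coordinate $p_j$ of $p\in\mathcal P_b$,
$$
\int_{B(\theta,1/n)}|p_j|^2d\sigma_j\le C\,\frac{\sigma_j(B(\theta,1/n))}{\sigma_j(B(\theta,1/b))}\int|p_j|^2d\sigma_j .
$$
Summing over $j$ and using the two-sided bound on $\Sigma$ proves the first inequality in (7).

For the second, let $4r\le1$ and choose $\theta'$ at distance $3r$ from $\theta$. The balls $B(\theta,r)$ and $B(\theta',r)$ are disjoint subsets of $B(\theta,4r)$, and $B(\theta,r)\subset B(\theta',4r)$. Thus
$$
\sigma_j(B(\theta,4r))\ge(1+A^{-2})\,\sigma_j(B(\theta,r)).
$$
Iterating from $r=1/n$ gives (7) with $\gamma=\log_4(1+A^{-2})$. The last assertion follows from Theorem 1 and Lemma 12(a). ∎

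### 5.3. Proof of Theorem 3

We again whiten the block, this time by inverting the filter. The remote past then acts as a small translation of an i.i.d. vector. Translating the innovation density is a classical device for proving mixing of linear processes [Gorodetskii (1977), Pham and Tran (1985)]. The martingale projections are used as in Ho and Hsing (1997) and Wu (2005).

Write $1/a(z)=\sum_i\pi_iz^i$, so that $\Pi_i=\pi_0+\dots+\pi_i$. For $1\le t\le b$,
$$
W_t:=\sum_{i=0}^{t-1}\pi_iX_{t-i}=\varepsilon_t+\sum_{j\ge0}v_{t,j}\varepsilon_{-j},\qquad v_{t,j}=\sum_{i=0}^{t-1}\pi_ia_{t-i+j}.
$$
Summation by parts gives
$$
v_{t,j}=\Pi_{t-1}a_{j+1}+\sum_{i=0}^{t-2}\Pi_i\,(a_{t-i+j}-a_{t-i-1+j}).
$$
For $j\ge b$, (8) yields
$$
|v_{t,j}|\le Ct^{-\delta}j^{\delta-1}+Ct^{1-\delta}j^{\delta-2}\le Ct^{-\delta}j^{\delta-1}.
$$
The vector $v_j=(v_{t,j})_{t\le b}$ therefore satisfies
$$
|v_j|_2\le Cb^{1/2-\delta}j^{\delta-1},\qquad j\ge b.\tag{19}
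$$

The map $(X_1,\dots,X_b)\mapsto W$ is triangular with unit diagonal, and hence invertible. So $h:=\mathbf 1\{T_b\le y\}$ equals $\tilde h(W)$ for a Borel function $\tilde h$ with values in $[0,1]$. For $u\in\mathbb R^b$, set
$$
\psi(u)=\mathbb E\,\tilde h\big((\varepsilon_1,\dots,\varepsilon_b)+u\big).
$$
For real $w$, the Cauchy–Schwarz inequality gives $\int(\sqrt{g(z-w)}-\sqrt{g(z)})^2dz\le Jw^2/4$. The squared $L^2$ distance between square roots of densities is subadditive over products, and that distance dominates total variation. Consequently,
$$
|\psi(u)-\psi(u')|\le\tfrac12\sqrt J\,|u-u'|_2.\tag{20}
$$
The constant does not depend on $b$ or on the statistic.

Let $\mathcal F_s$ be generated by $(\varepsilon_r)_{r\le s}$, and define
$$
\omega_s=\big\|\mathbb E[h\mid\mathcal F_s]-\mathbb E[h\mid\mathcal F_{s-1}]\big\|_2 .
$$
Then $\omega_s=0$ for $s>b$, and $\sum_s\omega_s^2\le1$. Moreover, $\mathbb E[h\mid\mathcal F_0]=\psi(\sum_jv_j\varepsilon_{-j})$. Replace $\varepsilon_{-j}$ by an independent copy in this expression. Jensen's inequality, (20) and (19) give
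$$
\omega_{-j}\le Cb^{1/2-\delta}j^{\delta-1},\qquad j\ge b.
$$
Using Cauchy–Schwarz for the indices $-b<s\le b$, we deduce
$$
\sum_{s>-n}\omega_s\le\sqrt{2b}+Cb^{1/2-\delta}n^\delta\le Cb^{1/2-\delta}n^\delta,\qquad\Big(\sum_{s\le-n}\omega_s^2\Big)^{1/2}\le Cb^{1/2-\delta}n^{\delta-1/2}.
$$

The tail $\sigma$-field is trivial, so each centered translate of $h$ is the sum of its martingale differences. By their orthogonality, stationarity and Young's convolution inequality,
$$
\begin{aligned}
N\,\|\widehat F_{n,b}(y)-F_b(y)\|_2
&\le\Big(\sum_s\Big(\sum_{t=0}^{N-1}\omega_{s-t}\Big)^2\Big)^{1/2}\\
&\le\sqrt N\sum_{s>-n}\omega_s+N\Big(\sum_{s\le-n}\omega_s^2\Big)^{1/2}\le Cb^{1/2-\delta}n^{1/2+\delta}.
\end{aligned}
$$
Since $N\ge n/2$, this proves (9).

Finally, let $F_k$ converge weakly to a continuous $F$, and let $b_n\to\infty$ with $b_n=o(n)$. By (9), $\widehat F_{n,b_n}(y)\to F(y)$ in probability for each $y$. Monotonicity and the continuity of $F$ make the convergence uniform in $y$. Hence $(b_n)$ is admissible. ∎
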